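\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Curvature flow of immersed networks\\ for crystalline and arbitrary anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the anisotropic curvature flow of a finite planar network with triple junctions when the anisotropy is an arbitrary norm, for instance a crystalline one. Every network with square integrable anisotropic curvature generates a solution, which lasts until a curve collapses or the curvature concentrates and its $L^2$ norm blows up. The proof rests on an integral estimate which is independent of the smoothness and ellipticity of the norm. The solution is unique for a dense class of crystalline norms, while for other crystalline norms uniqueness fails.
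\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to construct the motion by anisotropic curvature of a planar network when the anisotropy is an arbitrary norm. This motion is the gradient flow of the anisotropic length. The case of main interest is the crystalline one, where the Wulff shape is a polygon and the network models the grain boundaries of a faceted material \cite{Taylor}.

For the Euclidean length, short time existence goes back to L.~Bronsard and F.~Reitich \cite{BR}, and it was shown in \cite{MNT} that the flow continues until a curve vanishes or the curvature blows up (see also the survey \cite{MNPS}). H.~Kr\"oner, M.~Novaga and P.~Pozzi \cite{KNP} proved the same alternative for a triod and a smooth elliptic anisotropy; see \cite{BK,GNP} for later developments. Their estimates degenerate with the anisotropy, and they left the nonsmooth and crystalline cases as an open problem. For a single closed curve these cases had been treated by approximation in \cite{CN,MNP}.

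For crystalline networks, the results in \cite{BCN,BK,BKA} concern special polygonal configurations, mostly ones for which the flow reduces to a system of ODE's. Such a reduction is not possible in general, since new segments and even curved arcs may grow out of a junction \cite{BCN}. Minimizing movements for partitions are available \cite{BCK}, but they come without curvature bounds.

Our main result, Theorem \ref{teo:main}, solves the problem posed in \cite{KNP}, for any number of junctions. For every norm, and every immersed network with anisotropic curvature $\kappa_\varphi\in L^2$, a solution exists at least for a time
\[
c\,\min\big\{\ell^2,\ \|\kappa_\varphi\|_{L^2}^{-4}\big\},
\]
where $\ell$ is the length of the shortest curve and $c$ depends only on the inner and outer radius of the Wulff shape. The curves need not be polygonal, and no stability of the junctions is assumed. If the maximal time $T$ is finite and no curve collapses, then $\|\kappa_\varphi\|^2_{L^2}\ge c/\sqrt{T-t}$ near $T$, and a definite amount of curvature concentrates on arbitrarily short arcs.

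The uniqueness statement of \cite{KNP} does not extend to all norms: in Proposition \ref{pro:non} we exhibit a continuum of crystalline flows starting from one polygonal triod. On the other hand, uniqueness holds for an explicit class of crystalline norms, which is dense among all norms (Theorem \ref{teo:uni}). For these norms the smooth anisotropic flows converge to the crystalline flow up to its singular time. We do not decide uniqueness for the remaining norms, which include the square and the regular hexagon.

The main difficulty is a cubic term which each junction contributes to the evolution of $\|\kappa_\varphi\|_{L^2}^2$. For a fixed smooth anisotropy this term is of lower order, and it is treated in \cite{MNT,KNP} by interpolation. When the Wulff shape develops corners it has the same size as the dissipation, so that the numerical constants matter. We bound the dissipation from below in terms of the angle through which the tangent can turn. The Herring condition limits this angle by means of an affine regular hexagon inscribed in the Wulff shape. The problem then reduces to one elementary inequality, the same for all norms: any constant below $8/9$ would suffice, and we obtain $4/5$ (Lemma \ref{lem:hex}).

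The plan of the paper is the following. Section \ref{sec:not} contains the definitions and the results we use on smooth flows. In Section \ref{sec:jun} we study a single junction, and in Section \ref{sec:est} we derive the uniform integral estimates. In Section \ref{sec:main} we pass to the limit and prove the main result. Section \ref{sec:uni} deals with uniqueness. The approximation of the initial data is carried out in the Appendix.

\section{Notation and preliminary definitions}\label{sec:not}

\subsection{Anisotropies}

An \emph{anisotropy} is a norm $\varphi$ on $\R^2$, with Wulff shape $W=\{\varphi\le1\}$ and polar norm $\varphi^\circ$. It is \emph{smooth and elliptic} if $\varphi\in C^\infty(\R^2\setminus\{0\})$ and $\varphi^2$ is uniformly convex, and \emph{crystalline} if $W$ is a polygon. Every anisotropy is a locally uniform limit of smooth and elliptic ones. We fix $\Lambda$ such that $\Lambda^{-1}<\varphi<\Lambda$ on the unit circle. Unless otherwise stated, the positive constants $c,C$ \emph{depend only on $\Lambda$}.

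We write $(p_1,p_2)^\perp=(-p_2,p_1)$ and $p\wedge q=p^\perp\cdot q$, and we set
\[
F(p):=\varphi^\circ(p^\perp)=\max_{\xi\in W}\,p\wedge\xi .
\]
A pair $(\tau,N)$ is \emph{compatible} if $F(\tau)=1$, $N\in W$ and $\tau\wedge N=1$. In this case $\tau^\perp$ is an outer normal to $W$ at $N$. A triple $N^1,N^2,N^3\in\partial W$ is \emph{balanced} if it satisfies the Herring condition
\begin{equation}\label{HC}
N^1+N^2+N^3=0 .
\end{equation}

\subsection{Regular networks and anisotropic curvature}

We fix a finite connected graph whose vertices have degree three (\emph{junctions}) or one (\emph{endpoints}), with at least one junction. A \emph{network} $u$ is a family of Lipschitz curves $u^e:[0,1]\to\R^2$, one for each edge, which meet at the junctions and satisfy $F(u^e_x)=L^e$ a.e., for constants $L^e>0$. Self-intersections are allowed.

The total anisotropic length is $L=\sum_eL^e$, and we put $\ell=\min_eL^e$. Throughout, $ds=F(u_x)\,dx$ is the \emph{anisotropic} arc-length and $\tau=u_s$, so that $F(\tau)=1$. An \emph{arc} $J$ is a subinterval of one curve, and $|J|$ is its anisotropic length. Integrals with no domain extend over the whole network. When we look at a junction, we orient the three curves away from it and label them by $i=1,2,3$ modulo $3$.

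\begin{defi}
A \emph{Cahn--Hoffman field} of $u$ is a vector field $N$, of class $H^1$ on each curve, such that $(\tau,N)$ is compatible a.e.\ and \eqref{HC} holds at each junction. The network is \emph{$\varphi$-regular} if it has such a field.
\end{defi}

Reversing the orientation of a curve changes the sign of both $\tau$ and $N$. For a.e.\ $s$ the function $\tau(s)\wedge N(\cdot)$ has a maximum at $s$, hence
\begin{equation}\label{frenet}
N_s=-k\tau,\qquad k=N\wedge N_s .
\end{equation}
We call $k$ the \emph{curvature of $N$}. Cahn--Hoffman fields form a closed convex subset of $H^1$, on which $\int k^2ds$ attains its minimum. The minimizers, called \emph{minimal fields}, all have the same curvature. This is the \emph{anisotropic curvature} $\kappa_\varphi$ of the network, as in \cite{BNR,BCN}. We set
\[
K:=\int\kappa_\varphi^2\,ds,\qquad \rho:=\min\{\ell,1/K\}.
\]

For the approximation it is convenient to admit \emph{networks with gaps}. They are defined in the same way, except that the three ends at a junction need not coincide.

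\begin{lemma}\label{lem:closed}
Let $\varphi_j\to\varphi$, and let $u_j$ be $\varphi_j$-regular networks with gaps, with fields $N_j$ such that $\int k_j^2ds$ is bounded. Assume that $u_j\to u$ uniformly, that $L^e_j\to L^e>0$, and that the gaps tend to zero. Then $u$ is a $\varphi$-regular network with lengths $L^e$, and a subsequence of $N_j$ converges uniformly to a Cahn--Hoffman field of $u$ with $\int k^2ds\le\liminf\int k_j^2ds$.
\end{lemma}

\begin{proof}
A subsequence of $N_j$ converges, uniformly and weakly in $H^1$, to some $N$ with values in $W$ which satisfies \eqref{HC}. Since $u_{j,x}\rightharpoonup u_x$, we get $F(u^e_x)\le L^e$ and $u^e_x\wedge N=L^e$. Thus $F(u^e_x)=L^e$ and $(\tau,N)$ is compatible. The last claim follows from $|k|=F(N_s)$ and lower semicontinuity.
\end{proof}

\subsection{The geometric problem}

The flow prescribes the normal velocity $\varphi^\circ(\nu)\kappa_\varphi$, where $\nu$ is the Euclidean unit normal. In our notation this reads $\tau\wedge u_t=\kappa_\varphi$.

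\begin{defi}\label{def:sol}
A \emph{solution} on a time interval is a family of $\varphi$-regular networks $u(t)$ with fixed endpoints such that:
\begin{enumerate}
\item[(i)] $L$ and $1/\rho$ are locally bounded in time;
\item[(ii)] $\|u(t')-u(t)\|_\infty\le\int_t^{t'}g$ for all $t<t'$, for some $g\in L^2_{\rm loc}$;
\item[(iii)] for a.e.\ $t$, the function $\tau\wedge u_t$ is the curvature of some Cahn--Hoffman field of $u(t)$.
\end{enumerate}
\end{defi}

The field in (iii) is automatically minimal.

\begin{lemma}\label{lem:var}
Along a solution the lengths $L^e$ are locally absolutely continuous, and for a.e.\ $t$ the following holds. If $\hat N$ is an $H^1$ field on the curve $u^e(t)$, compatible with its tangent and with curvature $\hat k$, then
\begin{equation}\label{var}
\frac{d}{dt}L^e=\big[u_t\wedge\hat N\big]_0^1-\int_e\hat k\;\tau\wedge u_t\,ds .
\end{equation}
Moreover $\tau\wedge u_t=\kappa_\varphi$ and $L'=-K$.
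\end{lemma}

\begin{proof}
For any Lipschitz curve $\gamma$, an integration by parts gives
\begin{equation}\label{subgrad}
\int_0^1F(\gamma_x)\,dx\ge\int_0^1\gamma_x\wedge\hat N\,dx
=L^e(t)+\big[(\gamma-u)\wedge\hat N\big]_0^1-\int_e\hat k\;\tau\wedge(\gamma-u)\,ds ,
\end{equation}
where $u=u^e(t)$. Take $\gamma=u^e(t')$. Using minimal fields and exchanging $t$ and $t'$, we see that $|L^e(t')-L^e(t)|$ is locally bounded by a multiple of $\|u(t')-u(t)\|_\infty$. This gives the absolute continuity. For a.e.\ $t$ the lengths, the junctions and the map $t\mapsto u(t)\in L^2$ are differentiable. Letting $t'\to t$ from both sides yields \eqref{var}.

If $\hat N$ is a Cahn--Hoffman field, the boundary terms cancel in the sum over $e$, so that $L'=-\int\hat kk\,ds$ with $k=\tau\wedge u_t$. By (iii) we may also take $\hat k=k$. Hence $\int k^2ds=\int\hat kk\,ds$ for every $\hat N$, which shows that $k=\kappa_\varphi$.
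\end{proof}

From now on we write $k$ for $\kappa_\varphi$ along a solution.

\subsection{Smooth flows}

Let $\varphi$ be smooth and elliptic, so that $N=D\varphi^\circ(\tau^\perp)$. By a \emph{smooth flow} we mean a family of networks with gaps, of class $C^{\frac{2+\alpha}2,2+\alpha}$ for $t\ge0$ and $C^\infty$ for $t>0$ in some parametrization, which satisfies $\tau\wedge u_t=k$ and \eqref{HC}, has fixed endpoints, and is such that the three ends at each junction have the same velocity. In particular the gaps are constant in time.

\begin{prop}[\cite{KNP}]\label{pro:smooth}
Let $\varphi$ be smooth and elliptic. A smooth network with gaps which satisfies \eqref{HC}, and whose curves are straight near their ends, is the initial datum of a smooth flow. If the maximal time $T$ of a smooth flow is finite, then $\liminf_{t\to T}\rho(t)=0$.
\end{prop}

For a triod the gaps are removed by translating the curves, and the statement is \cite[Theorems 4.1 and 5.1]{KNP}. The proofs given there apply to every graph, for the following reasons.

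Cut each curve at its midpoint, and parametrize the halves so that the cut is at $x=1$. The special flow of \cite[Section 3]{KNP} is then a parabolic system on $[0,1]$ whose boundary conditions split into blocks, and the complementing condition is checked block by block. Junction and endpoint blocks are treated in \cite[Section 3.1]{KNP}. At a cut the conditions are $u=\hat u$ and $u_x=-\hat u_x$, and the two diffusion coefficients agree. These are a Dirichlet condition for $u-\hat u$ and a Neumann condition for $u+\hat u$. The gaps only add constants to the right-hand side of the linear concurrency conditions. Thus the fixed point argument and the reparametrizations in \cite[Sections 3 and 4]{KNP} are unchanged. Finally, the estimates in \cite[Section 5]{KNP} are sums of identities on single curves. Their boundary terms are handled at each junction separately, using only \eqref{HC} and the equality of the three values of $u_t$ and of $u_{tt}$.

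\smallskip
We now derive the evolution laws. Since $F(\tau)=1$, every derivative of $\tau$ is a multiple $\beta N$ of $N$. By ellipticity the corresponding derivative of $N$ is $-a\beta\tau$, for a function $a=a(\tau)>0$. In particular
\begin{equation}\label{ah}
\tau_s=hN,\qquad k=ah .
\end{equation}
No upper or lower bound on $a$ will be used. We write $u_t=kN+\lambda\tau$ and
\[
K(J)=\int_Jk^2\,ds,\qquad D(J)=\int_Jak_s^2\,ds,\qquad D=\int ak_s^2\,ds .
\]
The next lemma is a form of the computation in \cite[Section 5.1]{KNP}.

\begin{lemma}\label{lem:evol}
Along a smooth flow we have $(ds)_t=(\lambda_s-k^2)\,ds$, $L'=-K$, and
\begin{equation}\label{Kid}
K'+2D=\int k^4\,ds+\sum_{\rm junctions}\ \sum_{i=1}^3\lambda^i(k^i)^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $(u_t)_s=(k_s+\lambda h)N+(\lambda_s-k^2)\tau$ we obtain the formula for $(ds)_t$ and $\tau_t=(k_s+\lambda h)N$. Hence $N_t=-\mu\tau$ with $\mu=ak_s+\lambda k$. Since $N_t$ and $N_x$ are parallel, $(N\wedge N_x)_t=(N\wedge N_t)_x$. This means $(k\,ds)_t=\mu_s\,ds$, that is,
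\[
k_t=(ak_s)_s+\lambda k_s+k^3 .
\]
Therefore, on each curve,
\[
\frac d{dt}\int_ek^2ds=-2\int_eak_s^2\,ds+\int_ek^4\,ds+\big[2k\mu-\lambda k^2\big]_0^1 .
\]
At an endpoint $k=\lambda=0$. At a junction with velocity $v$ we have $k^i=\tau^i\wedge v$ and $\lambda^i=v\wedge N^i$. By \eqref{HC} we get $\sum\lambda^i=0$, whence $L'=-K$. Differentiating \eqref{HC} in time gives $\sum\mu^i\tau^i=0$, hence $\sum\mu^ik^i=0$, and \eqref{Kid} follows.
\end{proof}

\section{Behavior at a triple junction}\label{sec:jun}

In this section $\varphi$ is any anisotropy.

\begin{lemma}\label{lem:triple}
Let $(\tau^i,N^i)$ be compatible pairs satisfying \eqref{HC}. After relabeling,
\[
\Delta:=N^1\wedge N^2=N^2\wedge N^3=N^3\wedge N^1\in[c,C],\qquad p_i:=-\tau^i\wedge N^{i+1}\in[0,1].
\]
If $v=k^iN^i+\lambda^i\tau^i$ for $i=1,2,3$, then $\sum\lambda^i=0$ and
\begin{equation}\label{klambda}
\Delta\,k^i=\lambda^{i+1}+p_i\lambda^i .
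\end{equation}
\end{lemma}

\begin{proof}
Write $N^2=\theta N^1+\zeta$ with $\zeta$ orthogonal to $N^1$. Since $\varphi(N^2)=\varphi(N^1+N^2)=1$, the number $\theta$ is within $\varphi(\zeta)$ of both $\{1,-1\}$ and $\{0,-2\}$. Hence $\varphi(\zeta)\ge1/2$ and $|\Delta|\ge c$. The numbers $\tau^i\wedge N^{i+1}$ and $\tau^i\wedge N^{i+2}$ lie in $[-1,1]$ and have sum $-1$, so $p_i\in[0,1]$. Finally $\lambda^i=v\wedge N^i$, and $\lambda^{i+1}=v\wedge N^{i+1}=\Delta k^i-p_i\lambda^i$.
\end{proof}

Geometrically, $W$ contains the hexagon with vertices $\pm N^i$. The tangent $\tau^i$ lies on a side of the dual hexagon, and $p_i$ is its position on that side. The number $q_i$ below is the portion of the side which is left in the direction in which the curve bends.

\begin{lemma}\label{lem:hex}
Let $\lambda_1+\lambda_2+\lambda_3=0$, $p_i\in[0,1]$ and $y_i=\lambda_{i+1}+p_i\lambda_i$. Set $q_i=p_i$ if $y_i\ge0$, and $q_i=1-p_i$ if $y_i<0$. Then $\max_i|\lambda_i|\le\sum_i|y_i|$ and
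\begin{equation}\label{hex}
\sum_{i=1}^3\lambda_iy_i^2\le\frac45\sum_{i=1}^3\frac{|y_i|^3}{q_i+\frac1{100}} .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and cyclic symmetry we may assume $|\lambda_1|=1$, $\lambda_2=-\theta\lambda_1$ and $\lambda_3=-(1-\theta)\lambda_1$, with $\theta\in[0,1]$. Then
\[
y_1=\lambda_1(p_1-\theta),\qquad y_2=-\lambda_1(1-\theta+p_2\theta),\qquad y_3=\lambda_1\big(\theta+(1-p_3)(1-\theta)\big).
\]
Put $x_i=|y_i|$. We have $1-\theta\le x_2\le1$ and $\theta\le x_3\le1$. Thus $x_2+x_3\ge1$, which is the first claim. Let $S$ be the left-hand side of \eqref{hex}.

\emph{Case $\lambda_1=1$.} Here $S=x_1^2-\theta x_2^2-(1-\theta)x_3^2$. If $p_1\ge\theta$, then $x_1\le1-\theta\le x_2$ and $S\le(1-\theta)x_1^2\le x_2x_1^2$. If $p_1<\theta$, then $x_1\le\theta\le x_3$ and $S\le\theta x_1^2\le x_3x_1^2$. By Young's inequality $S\le\frac23\sum x_i^3$, and \eqref{hex} follows because $q_i\le1$.

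\emph{Case $\lambda_1=-1$.} We claim that
\[
S\le\theta x_2^2+(1-\theta)x_3^2\le\tfrac34(x_2^2+x_3^2).
\]
This is clear if $\frac14\le\theta\le\frac34$. If $\theta>\frac34$, it follows from $(\theta-\frac34)x_2^2\le\frac14<\frac9{32}\le(\theta-\frac14)x_3^2$, and the case $\theta<\frac14$ is symmetric. Now $y_2\ge0$, so $q_2=p_2\le x_2$. Similarly, either $y_3=0$ or $q_3=1-p_3\le x_3$. Hence
\[
\frac{x_i^3}{q_i+\frac1{100}}\ge\frac{x_i^3}{x_i+\frac1{100}}\ge x_i^2-\frac1{100},\qquad i=2,3 .
\]
As $x_2^2+x_3^2\ge\frac12$, the sum on the right of \eqref{hex} is at least $\frac{24}{25}(x_2^2+x_3^2)$. We conclude since $\frac45\cdot\frac{24}{25}>\frac34$.
\end{proof}

Combining the two lemmas we obtain in particular
\begin{equation}\label{vbound}
|v|+\max_i|\lambda^i|\le C\max_i|k^i| .
\end{equation}

\section{Integral estimates independent of the anisotropy}\label{sec:est}

In this section $\varphi$ is smooth and elliptic. The number $\eps=\eps(\Lambda)\in(0,\frac12)$ is small and will be fixed in the proof of Proposition \ref{pro:key}. We say that $r>0$ is \emph{admissible} for a network if
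\[
r\le\frac\ell2\qquad\text{and}\qquad\Big|\int_Jk\,ds\Big|\le2\eps\quad\text{for every arc with }|J|\le r .
\]
By the Cauchy--Schwarz inequality every $r\le\eps^2\rho$ is admissible. The following lemma takes the place of the usual interpolation inequalities. Its constants do not depend on $\eps$.

\begin{lemma}\label{lem:int}
Let $r$ be admissible and $|J|\le r$. Then
\begin{equation}\label{osc}
(\osc_Jk)^3\le C\,D(J).
\end{equation}
If moreover $|J|\ge r/2$, then
\begin{equation}\label{k4}
\min_J|k|^3\le\frac C{r^2}K(J),\qquad\int_Jk^4\,ds\le C\eps\Big(D(J)+\frac{K(J)}{r^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $I\subset J$ be an arc in whose interior $k\ne0$, and put $\omega(I)=\int_I|h|\,ds$. Since $|k|=a|h|$,
\begin{equation}\label{sharp}
\osc_I|k|^{3/2}\le\frac32\int_I|h|^{1/2}a^{1/2}|k_s|\,ds\le\frac32\sqrt{\omega(I)D(I)} .
\end{equation}
As $\int_I|k|\,ds\le2\eps$, the field $N$ varies by at most $C\eps$ on $I$. Let $\zeta$ be a unit vector orthogonal to one of its values. Then $(\tau\wedge\zeta)_s=h\,N\wedge\zeta$, where $h$ has constant sign and $|N\wedge\zeta|\ge c$. Hence $\omega(I)\le C$, and \eqref{sharp} gives $(\osc_Ik)^3\le CD(I)$.

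Suppose that $m=\min_J|k|>0$. Then we may take $I=J$, which gives \eqref{osc}. From $m|J|\le2\eps$ and $m^2|J|\le K(J)$ we get the first inequality in \eqref{k4}. The second follows from $\int_Jk^4ds\le2\eps\max_J|k|^3$.

If $m=0$, each component $I$ of $J\cap\{k\ne0\}$ has a zero of $k$ on its boundary. Thus $\sup_I|k|^3\le CD(I)$ and $\int_Ik^4ds\le C\eps D(I)$. The first bound gives \eqref{osc}, and summing the second over $I$ gives \eqref{k4}.
\end{proof}

\begin{prop}\label{pro:key}
Let $u$ be a smooth flow, and let $r$ be admissible at a time $t>0$. Then, at this time,
\begin{equation}\label{key}
K'+\frac1{10}D\le\frac C{r^2}K,\qquad\|k\|_\infty^3\le C\Big(D+\frac K{r^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Divide the curves into arcs with length in $[r/2,r]$. Lemma \ref{lem:int} gives the second inequality and, for $\eps$ small,
\begin{equation}\label{bulk}
\int k^4\,ds\le\frac1{30}D+\frac C{r^2}K .
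\end{equation}

Now fix a junction. We use the notation of Section \ref{sec:jun}, with $y_i=\Delta k^i$. Let $J_i=\{0\le s\le r\}$ be the initial arc of the $i$-th curve and $m_i=\min_{J_i}|k|$. Let $I_i\subset J_i$ be the arc from the junction to the first point where $|k|=m_i$. We claim that, for $\eps$ small,
\begin{equation}\label{turn}
\Delta\,\omega(I_i)\le q_i+\tfrac1{100}.
\end{equation}
We may assume that $I_i$ is not a point. Then in its interior $k$ and $h$ have the sign of $k^i$, and $|N-N^i|\le C\eps$. Consider $p(s)=-\tau(s)\wedge N^{i+1}$ on $I_i$. We have $p(0)=p_i$, $p\le1$ and
\[
p=\tau\wedge N^i+\tau\wedge N^{i+2}\ge(1-C\eps)-1=-C\eps .
\]
Moreover $p_s=-h\,N\wedge N^{i+1}$, with $N\wedge N^{i+1}\ge\Delta-C\eps$. So $p$ decreases if $k^i>0$ and increases if $k^i<0$. In both cases $(\Delta-C\eps)\,\omega(I_i)\le q_i+C\eps$. Since $\Delta\ge c$, this proves \eqref{turn}. We fix $\eps$ accordingly.

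By \eqref{sharp} we have $|k^i|^{3/2}\le m_i^{3/2}+\frac32\sqrt{\omega(I_i)D(J_i)}$. Since $\frac94<\frac73$, it follows that
\[
|k^i|^3\le\tfrac73\,\omega(I_i)D(J_i)+Cm_i^3 .
\]
Using \eqref{klambda}, \eqref{hex}, \eqref{turn} and \eqref{k4}, we obtain
\[
\sum_i\lambda^i(k^i)^2\le\frac45\sum_i\frac{\Delta|k^i|^3}{q_i+\frac1{100}}
\le\sum_i\Big(\frac{28}{15}D(J_i)+\frac C{r^2}K(J_i)\Big).
\]
The arcs $J_i$ of all the junctions do not overlap, because $r\le\ell/2$. We insert this estimate and \eqref{bulk} into \eqref{Kid}, and note that $2-\frac{28}{15}-\frac1{30}=\frac1{10}$.
\end{proof}

\begin{prop}\label{pro:life}
There is $c_1=c_1(\Lambda)>0$ with the following property. A maximal smooth flow with $\rho(0)\ge\rho_0>0$ exists on $[0,T_0]$, where $T_0=c_1\rho_0^2$, and on this interval
\begin{equation}\label{life}
\rho\ge\tfrac34\rho_0,\qquad\int_0^{T_0}\big(D+\|k\|_\infty^3\big)dt\le\frac C{\rho_0}.
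\end{equation}
Moreover, in the parametrization with $F(u^e_x)=L^e$,
\begin{equation}\label{speed}
\Big|\frac{d}{dt}L^e\Big|+\|u_t\|_\infty\le C\big(\|k\|_\infty+K\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:evol} we have $\frac d{dt}L^e=[\lambda]_0^1-\int_ek^2ds$, and $\lambda_s=k^2+\frac d{dt}\log L^e$ in the stated parametrization. So \eqref{speed} follows from \eqref{vbound}.

As long as $\rho\ge\rho_0/2$ and $t\le\rho_0^2$, we can apply \eqref{key} with $r=\eps^2\rho_0/2$. This yields
\[
K(t)\le\rho_0^{-1}e^{Ct/\rho_0^2},\qquad\int_0^t\big(D+\|k\|^3_\infty\big)\le\frac C{\rho_0}.
\]
By \eqref{speed} and H\"older's inequality, $|L^e(t)-L^e(0)|\le C\rho_0(t/\rho_0^2)^{2/3}$. If $c_1$ is small, these bounds give $\rho\ge\frac34\rho_0$ for $t\le T_0$. The claim follows by continuity and Proposition \ref{pro:smooth}.
\end{proof}

\section{Compactness and main result}\label{sec:main}

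Let $\varphi$ be any anisotropy. For a $\varphi$-regular network, we denote by $R$ the largest $r\le\ell/4$ such that $|\int_J\kappa_\varphi\,ds|\le\eps$ for all arcs with $|J|\le r$. Note that $R\ge\eps^2\rho$.

\subsection{Limits of smooth flows}

\begin{theo}\label{teo:comp}
Let $\varphi_j\to\varphi$ be smooth and elliptic, and let $u_j$ be maximal smooth flows for $\varphi_j$ with $\rho_j(0)\ge\rho_0>0$. Assume that $u_j(0)$ converges uniformly, together with its lengths, to a network $u_0$. Then a subsequence of $u_j$ converges uniformly on $[0,T_0]$, $T_0=c_1\rho_0^2$, to a solution $u$ for $\varphi$. The lengths converge uniformly, and the anisotropic curvatures converge in $L^2((0,T_0)\times(0,1))$. Moreover $\rho\ge\frac34\rho_0$, $\int_0^{T_0}\|k\|^3_\infty dt\le C/\rho_0$, and
\begin{equation}\label{limineq}
K(t)\le\limsup_jK_j(0)+C\int_0^t\frac K{R^2}\qquad\text{for all }t\in[0,T_0].
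\end{equation}
\end{theo}

\begin{proof}
By Proposition \ref{pro:life}, the functions $u_j$ and $L_j^e$ are equicontinuous and $\|u_{j,t}\|_\infty$ is bounded in $L^3(0,T_0)$. Passing to a subsequence, we have $u_j\to u$ and $L^e_j\to L^e$ uniformly, and
\[
u_{j,t}\rightharpoonup u_t,\quad k_j\rightharpoonup k\quad\text{in }L^2,\qquad N_j\rightharpoonup N\quad\text{in }L^2(0,T_0;H^1).
\]
By Lemma \ref{lem:closed}, each $u(t)$ is a $\varphi$-regular network with lengths $L^e(t)$ and $K(t)\le\liminf K_j(t)$. Conditions (i) and (ii) of Definition \ref{def:sol} and the bounds on $\rho$ and $\|k\|_\infty$ follow. By convexity, $N$ takes values in $W$ and satisfies \eqref{HC} for a.e.\ $t$.

To prove (iii) we must pass to the limit in
\begin{equation}\label{three}
u_{j,x}\wedge N_j=L^e_j,\qquad u_{j,x}\wedge u_{j,t}=L^e_jk_j,\qquad N_{j,x}=-k_ju_{j,x},
\end{equation}
where the products involve only weakly convergent factors. For the first two we use the uniform convergence of $u_j$ and the distributional identities
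\[
u_x\wedge N=(u\wedge N)_x-u\wedge N_x,\qquad2\,u_x\wedge u_t=(u\wedge u_t)_x-(u\wedge u_x)_t .
\]
For the third, \eqref{osc} and \eqref{life} give, for small $\delta>0$,
\[
\int_0^{T_0}\!\!\int_0^{1-\delta}|k_j(t,x+\delta)-k_j(t,x)|^3\,dx\,dt\le\frac{C\delta}{\rho_0}.
\]
Let $k_j^\delta$ be the mollification of $k_j$ in $x$ at scale $\delta$, and let $\eta$ be a test function. Then, uniformly in $j$,
\[
\iint\eta\,k_ju_{j,x}=-\iint(\eta k_j^\delta)_x\,u_j+O(\delta^{1/3}).
\]
Letting $j\to\infty$ and then $\delta\to0$, we find $k_ju_{j,x}\rightharpoonup ku_x$. Thus \eqref{three} holds in the limit, and $u$ is a solution with $k=\kappa_\varphi$.

By Lemmas \ref{lem:evol} and \ref{lem:var},
\[
\int_0^{T_0}K_j\,dt=L_j(0)-L_j(T_0)\longrightarrow L(0)-L(T_0)=\int_0^{T_0}K\,dt .
\]
Hence $k_j\to k$ strongly in $L^2$, and we may assume that $k_j(t)\to k(t)$ in $L^2$ for a.e.\ $t$. At such a time $R(t)$ is admissible for $u_j(t)$ when $j$ is large, so \eqref{key} gives $\limsup_jK_j'(t)\le CK(t)/R(t)^2$. Since also $K_j'\le C\rho_0^{-3}$ on $(0,T_0]$, Fatou's lemma yields \eqref{limineq}.
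\end{proof}

\subsection{Main result}

\begin{theo}\label{teo:main}
Let $\varphi$ be any norm on $\R^2$ and let $u_0$ be a $\varphi$-regular network. There exists a solution $u$ on an interval $[0,T)$, with $u(0)=u_0$ and $c\,\rho(0)^2\le T\le+\infty$, such that $\|\kappa_\varphi\|_\infty\in L^3_{\rm loc}([0,T))$ and
\begin{equation}\label{mainineq}
K(t)\le K(0)+C\int_0^t\frac K{R^2}\qquad\text{for all }t<T.
\end{equation}
If $T<+\infty$, then $\rho(t)\le C\sqrt{T-t}$ for all $t<T$. In this case either $\liminf_{t\to T}\ell(t)=0$, or both of the following hold:
\begin{enumerate}
\item[(a)] $\int\kappa_\varphi^2\,ds\ge c/\sqrt{T-t}$ for all $t$ close to $T$;
\item[(b)] along a sequence of times tending to $T$ there are arcs $J_n$ with $|J_n|\to0$ and $|\int_{J_n}\kappa_\varphi\,ds|\ge\eps$.
\end{enumerate}
The constants $c$, $C$ and $\eps$ depend only on $\Lambda$, and in particular not on the graph.
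\end{theo}

\begin{proof}
We approximate $u_0$ by Lemma \ref{lem:approx}, evolve the approximations by Proposition \ref{pro:smooth}, and apply Theorem \ref{teo:comp} with $\rho_0=\frac23\rho(0)$. This gives a solution on $[0,c_0\rho(0)^2]$, where $c_0=\frac49c_1$, which satisfies $\rho\ge\rho(0)/2$, $\|k\|_\infty\in L^3$ and \eqref{mainineq}.

We iterate this construction, starting from $t_0=0$. Given $t_n$, put $\rho_n=\rho(t_n)$ and restart from $u(t_n)$ on $[t_n,t_n+c_0\rho_n^2]$. Let $t_{n+1}$ be the first time in this interval at which $\rho\ge2\rho_n$, or the right end of the interval if there is no such time. By Lemma \ref{lem:closed} the function $\rho$ is upper semicontinuous, so $t_{n+1}$ is well defined and larger than $t_n$. We keep the solution up to $t_{n+1}$, and we set $T=\lim t_n$. Adding the inequalities on the single intervals gives \eqref{mainineq}.

Since $\rho\le L(0)$, the numbers $\rho_n$ cannot double indefinitely. Hence, for each $n$, there is a first step $m\ge n$ which uses its whole interval. As $\rho_m\ge\rho_n$, we get $T-t_n\ge c_0\rho_n^2$. For $t\in[t_n,t_{n+1})$ we have $\rho(t)<2\rho_n\le4\rho_{n+1}$, and so
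\[
T-t\ge c_0\rho_{n+1}^2\ge\frac{c_0}{16}\rho(t)^2 .
\]

Assume now that $T$ is finite and $\ell$ is bounded away from zero. Then the last inequality gives (a). If $R$ were bounded away from zero, \eqref{mainineq} and Gronwall's lemma would bound $K$, contradicting (a). Hence $\liminf_{t\to T}R(t)=0$, which gives (b).
\end{proof}

Note that for a.e.\ $t$ the minimal fields of $u(t)$ are Lipschitz, as is customary in the crystalline theory. As an application we obtain global solutions near minimizers. For a triod and a smooth anisotropy, a result of this kind (with convergence to a single minimizer) is proved in \cite{GNP}.

\begin{cor}
Let $L_{\min}$ be the least anisotropic length of a Lipschitz map of the graph with given endpoints, and assume that no minimizer has a constant curve. There is $\eta>0$ such that, if $K(0)\le\eta$ and $L(0)\le L_{\min}+\eta$, then $T=+\infty$ in Theorem \ref{teo:main}, and every limit point of $u(t)$ as $t\to\infty$ is a minimizer.
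\end{cor}

\begin{proof}
By compactness there is $\ell_0\in(0,1)$ such that, for small $\eta$, the bound $L\le L_{\min}+\eta$ implies $\ell\ge\ell_0$. Let $G(t)$ be the right-hand side of \eqref{mainineq}. As long as $G\le1$ we have $R\ge\eps^2\ell_0$, and $L'=-K$ gives $G\le\eta+C\ell_0^{-2}\eta$. For small $\eta$ it follows that $K\le G<1$ on $[0,T)$, so $T=+\infty$. Along a sequence of times tending to infinity we have $K\to0$. Summing \eqref{subgrad} over the curves, with a minimizer in place of $\gamma$, shows that $L\to L_{\min}$ along this sequence. We conclude because $L$ is nonincreasing.
\end{proof}

\section{Uniqueness in the crystalline case}\label{sec:uni}

\subsection{An example of non-uniqueness}

\begin{prop}\label{pro:non}
Let $W$ be the hexagon with vertices $(\pm1,0)$ and $(\pm\frac34,\pm1)$. There is an embedded polygonal triod from which uncountably many solutions start, all with bounded anisotropic curvature.
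\end{prop}

\begin{proof}
Here $F(p)=\max\{|p_2|,|p_1|+\frac34|p_2|\}$. Denote the coordinates by $(X,Y)$. Let $g:[0,2]\to\R$ be any Lipschitz function with $g=0$ on $[0,1]$ and $|g'|\le\frac14$. For $0\le t<\frac32$ put $H=\sqrt{1+2t}$, and place the junction at $(g(H),H)$. Note that $|g(H)|<H/4$.

The first curve descends along $X=g(Y)$ to the origin. The second runs horizontally to $(H/4,H)$ and then straight to $(\frac12,2)$. The third runs horizontally to $(-H/4,H)$ and then straight to $(-\frac12,2)$. We take $N^1=(1,0)$ and, on the horizontal segments,
\[
N^2=\Big(-\frac12-\frac XH,\,1\Big),\qquad N^3=\Big(-\frac12+\frac XH,\,-1\Big).
\]
We extend $N^2$ and $N^3$ to the slanted segments by the constants $(-\frac34,1)$ and $(-\frac34,-1)$. These fields are compatible with the tangents, and \eqref{HC} holds wherever the junction lies on the horizontal segment. Their curvature is $1/H$ and $-1/H$ on the right and left horizontal segment, and zero elsewhere. Since $H'=1/H$, it equals $\tau\wedge u_t$. So each $g$ gives a solution, and the initial triod does not depend on $g$.
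\end{proof}

\subsection{Nonresonant anisotropies}

\begin{defi}
A crystalline anisotropy is \emph{nonresonant} if $\varphi(V-V')<1$ for all adjacent vertices $V,V'$ of $W$, and no balanced triple contains two vertices.
\end{defi}

\begin{rem}
The regular octagon is nonresonant. The first condition holds for all polygons close to a strictly convex Wulff shape. Among the polygons which satisfy it and have a given number of sides, the second condition is open and dense. Indeed, if the sum of two vertices $V,V'$ lies on a side, then $\pm V$ and $\pm V'$ do not lie on that side, and a small radial displacement of $\pm V$ removes the coincidence. So nonresonant anisotropies are dense among all norms.
\end{rem}

For the rest of the section $\varphi$ is nonresonant, and constants may depend on $W$. Distances on $\partial W$ are measured by Euclidean arc-length. By compactness we can fix $\delta>0$ such that all sides are longer than $8\delta$ and
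\begin{equation}\label{two}
\text{two vectors of each balanced triple have distance at least $4\delta$ from the vertices.}
\end{equation}
Moreover, no two vectors of a balanced triple lie on the same side or on opposite sides. This is because $\varphi(N^i+N^j)=1$ and $\varphi(N^i-N^j)\ge2-\varphi(N^i+N^j)=1$.

Given a Cahn--Hoffman field, we call \emph{facet} a maximal arc on which $N$ is not a vertex. On a facet $\tau$ is constant and parallel to the side containing $N$. Outside the facets $k=0$ a.e.

\begin{lemma}\label{lem:bounded}
Along any solution, for a.e.\ $t$, the curvature and the velocities of the junctions are bounded by $C/\rho(t)$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal field, and let $\eta$ be a smooth function on a curve with support in a facet. The support may contain an end of the curve. For small $\theta$ the field $N+\theta\eta\tau$ is compatible with $\tau$ and has curvature $k-\theta\eta_s$. Thus \eqref{var} gives
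\[
\int_e\eta_sk\,ds=\big[\eta\;\tau\wedge u_t\big]_0^1 .
\]
So $k$ is constant on each facet, and equals $\tau\wedge u_t$ at any end of the curve contained in the facet. In particular $k=0$ on a facet which contains an endpoint.

If $N$ is a vertex at both ends of a facet $J$, then either $k=0$ on $J$, or $|k||J|\ge c$ and therefore $|k|\le CK$. At a junction, \eqref{two} and the bound $|N(s)-N(0)|\le C\sqrt{sK}$ show that two of the curves start with facets of length at least $c\rho$. On these facets $|k|\le C/\rho$. They are not parallel, so the velocity of the junction is bounded by $C/\rho$. This bounds $k$ on the remaining facets.
\end{proof}

\begin{lemma}\label{lem:ref}
Every $\varphi$-regular network $u_0$ is the initial datum of a solution with minimal fields $N(t)$ which converge uniformly, as $t\to0$, to a minimal field $N^*$ of $u_0$.
\end{lemma}

\begin{proof}
If $u_0$ has only one minimal field, we take the solution of Theorem \ref{teo:main}. It satisfies $\limsup_{t\to0}K(t)\le K(0)$, and the claim follows from Lemma \ref{lem:closed}.

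Otherwise, let $Z\not\equiv0$ be the difference of two minimal fields and let $N^*$ be their mean. The field $Z$ is constant on each curve. If $Z\ne0$ on a curve, then this curve is a segment, and $N^*$ stays in the interior of a side parallel to $Z$. At a junction $\sum Z^i=0$, and two nonzero $Z^i$ cannot be parallel. Hence either all the $Z^i$ vanish or none does. By connectedness $Z\ne0$ on every curve.

Consider the networks near $u_0$ with the same endpoints whose curves are segments parallel to those of $u_0$. On each of them minimize $\int k^2ds$ among the fields $N^*+\eta\tau$ satisfying \eqref{HC}, without imposing that the values lie in $W$. Minimizers are affine on each curve, so this is a finite dimensional quadratic problem, whose kernel does not depend on the lengths. At $u_0$ the field $N^*$ is a local, hence a global, minimizer. We can therefore choose a minimizer which depends smoothly on the network and equals $N^*$ at $u_0$. Near $u_0$ it takes values in the interior of the sides, so it is a minimal field.

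By the Euler--Lagrange equations, $k$ is constant on each curve and vanishes on the curves with an endpoint. At a junction they give $\sum\eta^ik^i=0$ whenever $\sum\eta^i\tau^i=0$, that is, $k^i=\tau^i\wedge v$ for a unique $v\in\R^2$. Moving each junction with its velocity $v$ preserves the directions of the segments. This system of ODE's provides the required solution.
\end{proof}

\begin{theo}\label{teo:uni}
If $\varphi$ is nonresonant, two solutions with the same initial network coincide as long as both exist.
\end{theo}

In the proof, the errors are absorbed by a term which measures the relative tilt of the two solutions, in the spirit of the relative entropy method of \cite{FHLS}.

\begin{proof}
It is enough to show that any solution $\tilde u$ starting from a $\varphi$-regular network $u_0$ agrees for a short time with the solution $u$ of Lemma \ref{lem:ref}. Let $\tilde N(t)$ be a minimal field of $\tilde u(t)$. Constants may now depend on $u$ and $\tilde u$, and $t$ is small.

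\smallskip\noindent\emph{Step 1: the solutions as graphs.}
Let $\Pi:\partial W\to\partial W$ be a Lipschitz map which sends each side into itself and the $2\delta$-neighborhood of each vertex to that vertex. Then $N_0=\Pi(N^*)$ is compatible with the tangent $\tau_0$ of $u_0$. By minimality $N^*$ is affine on its facets, and only finitely many facets leave these neighborhoods. So $N_0$ is Lipschitz, with bounded curvature $k_0$.

Parametrize each curve of $u_0$ by anisotropic arc-length $x$. Prolong it at both ends by segments compatible with the end values of $N^*$, and extend $N^*$ and $N_0$ as constants. Set
\[
\Phi(x,w)=u_0(x)+wN_0(x).
\]
Near each point $(x_0,0)$ this is a small Lipschitz perturbation of the bi-Lipschitz map $(x,w)\mapsto u_0(x)+wN_0(x_0)$. Hence $\Phi$ is locally bi-Lipschitz for small $w$, and the curves of $u(t)$ and $\tilde u(t)$ lift through $\Phi$.

By Lemma \ref{lem:closed}, $\tilde N(t)$ is uniformly close to some Cahn--Hoffman field of $u_0$. At each point, that field and $N_0$ lie on a common side of $W$. Since the sides have $\varphi$-length less than one,
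\[
\tilde\tau\wedge N_0\ge1-\varphi(\tilde N-N_0)\ge c .
\]
Along the lifted curve we have $\tilde\tau\wedge N_0=(1-k_0w)x_s$, so the lift is a Lipschitz graph. The same applies to $u$. Thus the two solutions are parametrized by
\[
U=\Phi(x,w(t,x)),\qquad\tilde U=\Phi(x,\tilde w(t,x))
\]
on intervals whose ends are Lipschitz in $t$, by Lemma \ref{lem:bounded}. Put $A=U_x\wedge N_0=1-k_0w$ and $\tilde A=1-k_0\tilde w$. The equation $u_x\wedge u_t=kF(u_x)$ becomes
\begin{equation}\label{graph}
Aw_t=kF(U_x),\qquad\tilde A\tilde w_t=\tilde kF(\tilde U_x).
\end{equation}
The chain rule applies here because, after replacing $t$ by $t+\int_0^tg$ with $g$ as in Definition \ref{def:sol}, the solutions are Lipschitz and the changes of parameter are bi-Lipschitz. By \eqref{graph} and Lemma \ref{lem:bounded}, $w$ and $\tilde w$ are Lipschitz in $(t,x)$.

For small $t$ the field $N$ is within $\delta$ of $N^*$. So at each point, either $N_0$ is a vertex and $N$ is within $3\delta$ of it, or $N$ lies on a side containing $N_0$ at distance at least $\delta$ from its ends. In both cases $N\in cN_0+(1-c)W$ for a fixed $c>0$. Therefore
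\begin{equation}\label{defect}
0\le F(p)-p\wedge N_0\le C\big(F(p)-p\wedge N\big)\qquad\text{for all }p\in\R^2 .
\end{equation}
In particular $F(U_x)=A$.

\smallskip\noindent\emph{Step 2: evolution of the distance.}
Let $y=\tilde w-w$ and $\bar A=(A+\tilde A)/2$. In the following, integrals in $x$ are taken over the common domain of $w$ and $\tilde w$, and are summed over the curves. Set
\[
E=\frac12\int\bar Ay^2\,dx,\qquad M=\int(\tilde U_x-U_x)\wedge(\tilde N-N)\,dx .
\]
The integrand of $M$ is the sum of the nonnegative terms $F(\tilde U_x)-\tilde U_x\wedge N$ and $F(U_x)-U_x\wedge\tilde N$. By \eqref{defect}, the function $b=F(\tilde U_x)-\tilde A\ge0$ satisfies $\int b\,dx\le CM$. By \eqref{graph},
\[
(\bar Ay)_t=\tilde A\tilde w_t-Aw_t=\tilde k\tilde A-kA+\tilde kb .
\]
Since $\tilde U-U=yN_0$, $N_0\wedge N_x=kA$ and $N_0\wedge\tilde N_x=\tilde k\tilde A$, an integration by parts gives
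\[
\int y(\tilde k\tilde A-kA)\,dx=-M+\big[(\tilde U-U)\wedge(\tilde N-N)\big],
\]
where the bracket denotes the sum of the boundary terms.

Let $z(t)$ be the largest distance between corresponding junctions of $u(t)$ and $\tilde u(t)$. At the ends of the common domain $|y|\le Cz$, and these ends move with bounded speed. Since $\bar A_t$ and $\tilde k$ are bounded, we obtain for a.e.\ $t$
\begin{equation}\label{E1}
E'\le CE+Cz^2-(1-C\|y\|_\infty)M+\big[(\tilde U-U)\wedge(\tilde N-N)\big].
\end{equation}

The boundary term vanishes at the endpoints. Consider corresponding junctions $O,\tilde O$, with balanced triples $N^i,\tilde N^i$. Let $P^i,\tilde P^i$ be the values of $U,\tilde U$ at the nearby end of the common domain on the $i$-th curve. The arcs from $O$ to $P^i$ and from $\tilde O$ to $\tilde P^i$ have length at most $Cz$, and on them the fields vary by at most $Cz$. Up to an error bounded by $Cz^2$, the boundary term of the $i$-th curve is thus
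\[
-(\tilde O-O)\wedge(\tilde N^i-N^i)
-\int_O^{P^i}(1-\tau\wedge\tilde N^i)\,ds
-\int_{\tilde O}^{\tilde P^i}(1-\tilde\tau\wedge N^i)\,ds .
\]
The first term disappears in the sum over $i$, by \eqref{HC}. Both integrands are nonnegative. Let $B$ be the sum of the last integrals over all $i$ and all junctions. Then \eqref{E1} gives, for small $t$,
\begin{equation}\label{E2}
E'\le CE+Cz^2-\tfrac12(M+B).
\end{equation}

\smallskip\noindent\emph{Step 3: control of the junctions.}
At a junction, let $i$ be one of the two indices given by \eqref{two} for $N^*$. In a fixed neighborhood of the junction, on the $i$-th curve, $N$ stays on one side of $W$, at distance at least $\delta$ from its ends. Let $\tau^i$ be the corresponding tangent. In this neighborhood $U_x$ is parallel to $\tau^i$ and $\tau^i\wedge N_0=1$, so that
\[
y=\tau^i\wedge(\tilde U-U),\qquad y_x=\tau^i\wedge\tilde U_x .
\]
Moreover $N\pm c\tau^i\in W$, which gives $F(p)-p\wedge N\ge c|\tau^i\wedge p|$ for all $p$. Hence the total variation of $y$ in this neighborhood is at most $CM$, and
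\[
|\tau^i\wedge(\tilde P^i-P^i)|\le C(\sqrt E+M),\qquad|\tau^i\wedge(\tilde P^i-\tilde O)|\le CB,\qquad\tau^i\wedge(P^i-O)=0 .
\]
The two directions $\tau^i$ are not parallel, so $z\le C(\sqrt E+M+B)$. It follows that
\[
z^2\le CE+Cz(M+B).
\]
Since $z\to0$ as $t\to0$, inequality \eqref{E2} yields $E'+\frac14(M+B)\le CE$ for small $t$. As $E(0)=0$, we conclude that $E$, $M$, $B$ and $z$ vanish a.e. Hence $\tilde u=u$ for small $t$.
\end{proof}

\begin{cor}
Let $\varphi$ be nonresonant, let $u_j$ be as in Theorem \ref{teo:comp}, and let $u$ be the solution starting from $u_0$, with maximal time $T$. For every $T'<T$ the flows $u_j$ exist on $[0,T']$ for large $j$, and the whole sequence converges uniformly to $u$ there.
\end{cor}

\begin{proof}
Choose $\rho_*\in(0,\rho_0]$ with $\rho\ge2\rho_*$ on $[0,T']$. By Theorems \ref{teo:comp} and \ref{teo:uni}, every subsequence has a further subsequence which converges to $u$ on $[0,c_1\rho_*^2]$, with $\rho_j(t)\to\rho(t)$ for a.e.\ $t$. We repeat the argument from such a time in the second half of the interval, and reach $T'$ in finitely many steps.
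\end{proof}

\appendix
\section{Some approximation results}

Let $\varphi_j\to\varphi$ be smooth and elliptic, with Wulff shapes $W_j$.

\begin{lemma}\label{lem:pairs}
Every compatible pair for $\varphi$ is a limit of compatible pairs for $\varphi_j$. Every balanced triple for $\varphi$ is a limit of balanced triples for $\varphi_j$.
\end{lemma}

\begin{proof}
Given $(\tau,N)$, let $N_j$ be the point of $W_j$ closest to $N+\tau^\perp$. Then $N_j\to N$, and the outer normal $N+\tau^\perp-N_j$ tends to $\tau^\perp$. This proves the first claim.

For the second we use a form of the monotonicity lemma of Minkowski geometry (see \cite{MSW}). For small $\theta\in\R$, let $P_\theta,Q_\theta\in\partial W$ be obtained by rotating the directions of $N^1$ and $-N^2$ away from each other by the angle $\theta$. The function $g(\theta)=\varphi(P_\theta-Q_\theta)$ is continuous, and $g(0)=1$.

Fix $\theta$, and put $\xi=(P_\theta-Q_\theta)/g(\theta)$. Let $f$ be a linear function with $|f|\le1$ on $W$ and $f(\xi)=1$. One half of $\partial W$ goes from $\xi$ to $-\xi$, passing through $P_\theta$ and then $Q_\theta$. Along it $f$ is nonincreasing, and strictly decreasing where $|f|<1$. Since $0<f(P_\theta)-f(Q_\theta)<2$, we have $|f|<1$ at one of these two points. Hence, for $\theta'$ slightly larger than $\theta$,
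\[
g(\theta')\ge f(P_{\theta'})-f(Q_{\theta'})>g(\theta).
\]
So $g$ is strictly increasing near $0$. The analogous functions $g_j$ for $\varphi_j$ converge uniformly to $g$, hence $g_j(\theta_j)=1$ for some $\theta_j\to0$. If $P_j,Q_j\in\partial W_j$ are the corresponding points, then $(P_j,-Q_j,Q_j-P_j)$ is the required triple.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $u$ be a $\varphi$-regular network. There are smooth $\varphi_j$-regular networks with gaps $u_j$, straight near the ends of their curves, such that $u_j\to u$ uniformly, $L^e_j=L^e$ and $\limsup K_j\le K$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal field and let $\eta>0$. On each curve choose nodes $0=s_0<\dots<s_n=L^e$, with mesh at most $\eta$, such that $(\tau,N)$ is compatible at the interior nodes and
\begin{equation}\label{nodes}
\sum_{m=1}^{n-2}\int_{s_m}^{s_{m+1}}\big(|\tau-\tau(s_m)|+|\tau-\tau(s_{m+1})|\big)\,ds\le\eta .
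\end{equation}
A suitable translate of a fine uniform grid will do: the average of this sum over the translates tends to zero with the mesh, by the continuity of translations in $L^1$. We take the mesh so fine that the direction of $N$ varies by less than $\pi/2$ between consecutive nodes.

By Lemma \ref{lem:pairs} we can choose points $N_j(s_m)\in\partial W_j$ converging to $N(s_m)$, which are balanced at the junctions, and whose compatible tangents $\tau_j(s_m)$ converge to $\tau(s_m)$ at the interior nodes. Between consecutive nodes let $N_j$ run along the short arc of $\partial W_j$, with $k_j=N_j\wedge(N_j)_s$ constant. Let $\tau_j$ be the tangent compatible with $N_j$, and put $u_j(s)=u(0)+\int_0^s\tau_j$.

The integral of $k_j$ over $[s_m,s_{m+1}]$ is twice the signed area of the sector of $W_j$ swept by $N_j$. By \eqref{frenet} it converges to the integral of $\kappa_\varphi$ over the same interval. Jensen's inequality then gives $\lim K_j\le K$.

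On each interval $\tau_j$ turns monotonically by less than $\pi$, so $|\tau_j-\tau_j(s_m)|\le C|\tau_j(s_{m+1})-\tau_j(s_m)|$. Together with \eqref{nodes} this gives $\limsup\|u_j-u\|_\infty\le C\eta$.

Finally, for fixed $j$, replace $k_j$ on each curve by a smooth function which vanishes near the ends, has the same integral, and is sufficiently close to $k_j$ in $L^2$. This leaves the end values of $N_j$ unchanged, and changes $u_j$ and $K_j$ as little as we wish. A diagonal argument as $\eta\to0$ concludes the proof.
\end{proof}

\end{document}
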